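# High-temperature QCD in curved spacetime beyond the Boltzmann approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Boltzmann equation is known to give the leading high-temperature term of each one-loop function of thermal QCD in curved spacetime. We obtain all the remaining terms, for any number of external gluon and graviton lines. They are contained in a closed expression for the thermal effective action, built from a congruence of null geodesics. The complete $T^2$ term is a sum of three Weyl-invariant functionals, two of which are absent from the Boltzmann theory. As an example, we derive the $T^2$ part of the 3-graviton function. We treat the static and homogeneous cases.

## 1 Introduction

At high temperature $T$, the one-loop functions of thermal QCD grow like $T^4$ if all the external lines are gravitons, and like $T^2$ if some are gluons [1,2]. Brandt, Frenkel and Taylor [3] obtained these leading terms by extending the Boltzmann equation for coloured particles [4] to curved spacetime, and they gave an implicit construction of the corresponding effective action. The curved-space action was studied further in [5], and its $T^4$ part was put into an explicit form in [6].

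That action is not complete at order $T^2$. Graphs with only graviton lines also have $T^2$ terms, which depend on the spin of the thermal particle and are invisible to the Boltzmann equation. These and the lower terms have been calculated for 2-point functions [7,8], recently by heat-kernel methods [9,10], and for time-independent backgrounds [11,12]. We know of no such result beyond second order in the fields for a general background.

In this paper we go beyond [3] and [6–10] as follows.

(i) We derive from field theory a closed expression, (2.13)–(2.16), for the whole temperature-dependent part $W(A,g)$ of the one-loop action. It holds for any number of external lines and at any temperature.

(ii) We deduce the high-temperature expansion to all orders, and give a domain in which it converges.

(iii) We find the complete $T^2$ term. For $N_c$ colours and $N_f$ flavours it is

$$W_2=-\frac{T^2}{12}\Big\langle (N_c^2-1+N_cN_f)\,G_0+(N_c^2-1+\tfrac14N_cN_f)\,G_1+(N_c+\tfrac12N_f)\,G_A\Big\rangle ,\tag{1.1}$$

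where the brackets denote an average over directions and the $G$'s are given in (3.3). The last term is the gluon term treated in [3]. The first two are the missing gravitational terms.

(iv) We show that, to all orders in the metric, spin enters $W_2$ only through the statistics and the square of the helicity. We also prove that each $G$ is Weyl invariant.

(v) We write down the $T^2$ part of the 3-graviton function.

(vi) We check our result against the known static susceptibilities for spins $0,\frac12,1$, and we evaluate it to all orders for homogeneous, time-dependent fields.

The quarks are massless, and there are no external quark lines. As usual, $W$ is meant as the generating functional of the $n$-point functions about flat space. We work at one loop throughout. Two-loop corrections to the $T^4$ term, which compete with $G_0$ and $G_1$ when the external momenta are as small as the Debye mass, are not considered. We put $\hbar=1$ and use the signature $(-+++)$, with $R>0$ for a sphere.

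## 2 Geometrical optics and the effective action

Consider a field with $d$ components and the wave operator

$$\Delta=-D^\mu D_\mu+E,\qquad D_\mu=\nabla_\mu+B_\mu .\tag{2.1}$$

The matrix $B_\mu$ is the sum of the spin and colour connections, and the matrix $E$ vanishes when the external fields do. Let $W$ be the temperature-dependent part of $\pm\frac i2{\rm Tr}\ln\Delta$, with the upper sign for bosons and the lower for fermions. QCD is a sum of such terms (see Section 3).

To pick out the $n$-point function, we take the external fields to be sums of plane waves $\epsilon_ie^{ik_i\cdot x}$, with arbitrary polarizations and $\sum k_i=0$. The $\epsilon_i$ are commuting parameters with $\epsilon_i^2=0$, a device used for tree graphs in [13]. Every quantity is then a finite combination of the monomials

$$e_I=e^{ik_I\cdot x}\prod_{i\in I}\epsilon_i,\qquad k_I=\sum_{i\in I}k_i,\qquad I\subset\{1,\dots,n\}.$$

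We call $I$ proper if it is neither empty nor the whole set. The spatial momenta are real, and we assume that

$${\rm Im}\,k_I^0\ne0\quad\text{for every proper }I.\tag{2.2}$$

This includes generic Matsubara energies. The retarded and advanced functions are boundary values from these domains [14]. If $Q^\mu=(1,\mathbf Q)$ is a real null vector, (2.2) implies, for proper $I$,

$$Q\cdot k_I\neq0,\qquad (pQ+k_I)^2\ne0\quad\text{for all real }p.\tag{2.3}$$

The monomial $\epsilon_1\cdots\epsilon_n$ is independent of $x$. Its coefficient in $f$ is what we mean by $\int d^4x\,f$, the momentum delta-function being omitted. Integration by parts is therefore always allowed. We write $f\doteq f'$ if $f-f'$ is proportional to $\epsilon_1\cdots\epsilon_n$. We shall often use the rule

$$f\doteq0\quad\Longrightarrow\quad\partial_\mu f=0,\qquad ff'=f\,f'\big|_{\epsilon=0}.\tag{2.4}$$

We begin with the forward scattering representation [15,16]. Write $\sqrt{-g}\,\Delta=-\partial^2+V$ and expand the logarithm in powers of $V$. (The factor $\sqrt{-g}$ does not affect the thermal part.) By (2.2), each graph has only simple poles in the loop energy. The thermal part of the Matsubara sum is then found by putting each propagator in turn on shell, with either sign of the energy and with weight $N(p)/2p$, where $N$ is the Bose or Fermi distribution. In a graph with $r$ propagators, the $r$ choices are equal after a shift of the loop momentum, and they cancel the factor $1/r$ from the logarithm. For fermions the sign of the loop cancels the sign of the thermal weight. In both cases,

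$$W=-\frac1{8\pi^2}\Big\langle\int_0^\infty dp\,p\,N(p)\,[F(p)+F(-p)]\Big\rangle,\tag{2.5}$$

$$F(p)=\int d^4x\;{\rm tr}\;e^{-ipQ\cdot x}\Big[V-V\frac1{-\partial^2}V+\cdots\Big]e^{ipQ\cdot x},\tag{2.6}$$

where $\langle\ \rangle=\int d\Omega/4\pi$ averages over $\mathbf Q$. Equation (2.5) also provides the standard continuation away from Matsubara energies.

Individual terms of (2.6) with $n$ gravitons grow like $p^{n+1}$, although their sum grows only like $p^2$. To perform these cancellations in general, we characterize $F$ differently. Suppose that $\Phi$ is a $d\times d$ matrix which reduces to $e^{ipQ\cdot x}$ at zero field. Then

$$e^{-ipQ\cdot x}\Delta\Phi\doteq0\quad\Longrightarrow\quad F(p)=\int d^4x\;{\rm tr}\;e^{-ipQ\cdot x}\Delta\Phi .\tag{2.7}$$

Indeed, by (2.4) we may replace $\Delta$ by $-\partial^2+V$. By (2.3), the condition on the left fixes the proper components of $\Phi$ to be those of the Born series. The component proportional to $\epsilon_1\cdots\epsilon_n$ is annihilated by $V$, and also by $\partial^2$ because $Q^2=0$. So only $V\Phi$ contributes to the integral, and it gives (2.6). Note that (2.4) allows us to replace $e^{-ipQ\cdot x}$ in the integral by any factor which is equal to it at zero field.

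We now construct $\Phi$ from the quantities of geometrical optics. Define a phase $S$, an amplitude $a$ and a parallel transporter $U$ by

$$q_\mu=\partial_\mu S,\qquad q^\mu q_\mu\doteq0,\qquad\nabla_\mu(a^2q^\mu)\doteq0,\qquad q^\mu D_\mu U\doteq0,\tag{2.8}$$

with $S=Q\cdot x$, $a=1$ and $U=1$ at zero field. Each proper component is found from those belonging to smaller sets by dividing by $Q\cdot k_I$. The solution therefore exists, and it is unique in the sense of $\doteq$. We put

$$\hat B_\mu=U^{-1}D_\mu U,\qquad H=(aU)^{-1}\Delta\,(aU)=a^{-1}\big[-(\nabla+\hat B)^2+U^{-1}EU\big]a .\tag{2.9}$$

Thus $\hat B$ is the connection in the gauge $q\cdot\hat B\doteq0$. Gauges adapted to $Q$ in this way were used for the leading terms in [5,16,17].

For any matrix function $b$, differentiation gives

$$(aU)^{-1}e^{-ipS}\Delta\big(e^{ipS}aUb\big)=(p^2q^2-ip\tau)\,b+(H-2ip\,q\cdot\partial)\,b,\tag{2.10}$$

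where $\tau=a^{-2}\nabla\cdot(a^2q)+2q\cdot\hat B\doteq0$. Hence $\Phi=e^{ipS}aUb$ meets the condition in (2.7) if $b=1$ at zero field and $(H-2ip\,q\cdot\partial)b\doteq0$.

This last equation is a finite linear system. Let $\mathcal N$ be the space of matrix combinations of the proper $e_I$, with $\epsilon_1\cdots\epsilon_n$ discarded whenever it arises. The operators $H$ and $q\cdot\partial$ are triangular on $\mathcal N$, because their field-dependent parts enlarge the set $I$. Their diagonal elements are $k_I^2$ and $iQ\cdot k_I$. So we may define on $\mathcal N$

$$K=\frac1{2i\,q\cdot\partial}\,H,\qquad\text{with eigenvalues}\quad z_I=-\frac{k_I^2}{2Q\cdot k_I}.\tag{2.11}$$

By (2.3), no $z_I$ is real. Since $H1$ vanishes at zero field, $K1$ is also a well-defined element of $\mathcal N$. The solution is $b=1+(p-K)^{-1}K1$.

Now insert (2.10) into (2.7), using the factor $\sqrt{-g}\,a^2(aU)^{-1}e^{-ipS}$ in place of $e^{-ipQ\cdot x}$. The term containing $q\cdot\partial b$ drops out. For on integration by parts it is proportional to $\nabla\cdot(a^2q)\,(b-1)$, which vanishes by (2.4). We are left with the exact identity

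$$F(p)=\int d^4x\,\big(d\,p^2q^2-ip\,{\rm tr}\,\tau\big)+\int d^4x\sqrt{-g}\,a^2\,{\rm tr}\,H\Big[1+\frac1{p-K}K1\Big].\tag{2.12}$$

Here $q^2$ is not zero. It is the part of the eikonal equation which no choice of $S$ can remove.

The even part of $(p-K)^{-1}$ is $K(p^2-K^2)^{-1}$, and the $p$-integration in (2.5) can now be done. We obtain our main result,

$$W=W_4+W_2+W_r,\tag{2.13}$$

$$W_4=-c_4\,d\,\frac{\pi^2T^4}{60}\Big\langle\int d^4x\;q^2\Big\rangle,\tag{2.14}$$

$$W_2=-c_2\frac{T^2}{24}\Big\langle\int d^4x\sqrt{-g}\,\Big[d\,\partial_\mu a\,\partial^\mu a+a^2\,{\rm tr}\big(E-\hat B_\mu\hat B^\mu\big)\Big]\Big\rangle,\tag{2.15}$$

$$W_r=-\frac1{4\pi^2}\Big\langle\int d^4x\sqrt{-g}\,a^2\,{\rm tr}\,H\,J(K)\,K^21\Big\rangle .\tag{2.16}$$

Here $c_4=c_2=1$ for bosons, while $c_4=\frac78$ and $c_2=\frac12$ for fermions. Equation (2.15) is the integral of $a^2\,{\rm tr}\,H1$; the terms in it linear in $\hat B$ form the divergence of $-a^2\,{\rm tr}\,\hat B^\mu$. The function in (2.16) is

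$$J(z)=\int_0^\infty\frac{p\,N(p)\,dp}{p^2-z^2}.\tag{2.17}$$

It is analytic off the real axis, so $J(K)$ is an ordinary function of a finite matrix. Because the solution of (2.8) is unique, $S$, $a$ and $U$ transform covariantly. Each of (2.14)–(2.16) is therefore invariant under coordinate and gauge transformations, even before the average over $\mathbf Q$.

The rest of the high-temperature expansion is now that of the single function $J$. Put $\nu=\sqrt{-z^2}/2\pi T$ with ${\rm Re}\,\nu>0$. For bosons, Binet's formula for the digamma function [18] gives

$$2J_B=\ln\nu-\frac1{2\nu}-\psi(\nu)=\frac1{2\nu}+\ln\nu+\gamma_E+\sum_{m=1}^\infty(-1)^m\zeta(m+1)\,\nu^m .\tag{2.18}$$

For fermions, $N_F(p)=N_B(p)-2N_B(2p)$ gives $J_F(\nu)=J_B(\nu)-2J_B(2\nu)$. The series in (2.18) converges for $|\nu|<1$. The expansion of the $n$-point function therefore converges if

$$\Big|\frac{k_I^2}{2Q\cdot k_I}\Big|<2\pi T\quad\text{(bosons)},\qquad \Big|\frac{k_I^2}{2Q\cdot k_I}\Big|<\pi T\quad\text{(fermions)},\tag{2.19}$$

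for all $\mathbf Q$ and all proper $I$. The convergence is uniform in $\mathbf Q$, since the eigenvalues then range over a compact set inside the disc and away from the real axis. In particular, $W_r$ is $O(T)$ for bosons and $O(\ln T)$ for fermions, so (2.14) and (2.15) are the complete $T^4$ and $T^2$ terms.

Finally we make contact with the Boltzmann equation. The integral curves of $q^\mu$ are null geodesics, and the coordinates $Y^\alpha$ of [3] satisfy $q\cdot\partial\,Y^\alpha\doteq Q^\alpha$. In these coordinates $q$ has constant components, so that $\partial_\mu[\det(\partial Y/\partial x)\,q^\mu]=0$. By uniqueness,

$$\sqrt{-g}\,a^2\doteq\det(\partial Y/\partial x),\tag{2.20}$$

which is the Jacobian appearing in [3].

Now regard the $n$th wave as a variation $\delta g^{\mu\nu}$. By (2.4) we may insert into (2.14) the factor $\sqrt{-g}\,a^2$, calculated without this wave. In $\delta(q^2)=\delta g^{\mu\nu}q_\mu q_\nu+2q\cdot\partial\,\delta S$, the second term then integrates to zero. Hence

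$$T_4^{\mu\nu}=\frac2{\sqrt{-g}}\frac{\delta W_4}{\delta g_{\mu\nu}}=c_4\,d\,\frac{\pi^2T^4}{30}\,\langle a^2q^\mu q^\nu\rangle .\tag{2.21}$$

This is the leading Boltzmann energy tensor of [3], obtained here from the Feynman graphs for every $n$.

## 3 The $T^2$ term in QCD

We use the background Feynman gauge. (When there are external gluon lines, $W_r$ refers to this gauge.) The action is a sum of three terms of the type (2.13):

- The gluon is an adjoint vector.
- The ghosts count as $-2$ times an adjoint scalar, with $E=0$ and the Bose distribution.
- Each quark flavour is a Dirac spinor, and $\Delta$ is minus the square of the Dirac operator.

Apart from traceless terms containing the colour field strength, $E$ is the Ricci tensor for the gluon and $R/4$ for the quark. So the spin trace of $E$ is $R$ in both cases.

The matrix $U$ is a product of a Lorentz transformation and a colour rotation. Correspondingly, $\hat B$ is the sum of a spin part and a colour part. The first is the spin connection $\hat\omega_{\mu\alpha\beta}$ in an orthonormal frame $e_\alpha$ which is parallel along the rays. The second is $-i\hat A^c_\mu T^c$, with $q\cdot\hat A^c\doteq0$. Both parts are traceless, so there is no cross term in ${\rm tr}\,\hat B^2$. With $\hat\omega^2=\hat\omega_{\mu\alpha\beta}\hat\omega^{\mu\alpha\beta}$, the spin traces for a vector and a spinor are

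$$-\hat\omega_\mu{}^\alpha{}_\beta\,\hat\omega^{\mu\beta}{}_\alpha=\hat\omega^2,\qquad-{\rm tr}\big(\tfrac14\hat\omega_{\mu\alpha\beta}\gamma^\alpha\gamma^\beta\big)^2=\tfrac12\hat\omega^2 .\tag{3.1}$$

For each colour, the gravitational part of the square bracket in (2.15) is therefore

$$2(\partial a)^2+a^2(R+\hat\omega^2)\quad\text{(gluon and ghosts)},\qquad4(\partial a)^2+a^2(R+\tfrac12\hat\omega^2)\quad\text{(quark)}.\tag{3.2}$$

Define

$$\begin{aligned}G_0&=\int d^4x\sqrt{-g}\,\big[\partial_\mu a\,\partial^\mu a+\tfrac16Ra^2\big],\\ G_1&=\int d^4x\sqrt{-g}\,a^2\big[\tfrac12\hat\omega^2+\tfrac13R\big],\\ G_A&=\int d^4x\sqrt{-g}\,a^2\hat A^c_\mu\hat A^{c\mu}.\end{aligned}\tag{3.3}$$

The integrals of (3.2) are $2(G_0+G_1)$ and $4(G_0+\frac14G_1)$, and a conformally coupled scalar gives $G_0$. Thus each physical state of helicity $j=0,\pm\frac12,\pm1$ contributes

$$-c_2\frac{T^2}{24}\,\langle G_0+j^2G_1\rangle .\tag{3.4}$$

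The colour traces add $2N_cG_A$ to the integral in (2.15) for the gluons and ghosts, and $2G_A$ for each flavour. The sum of all these contributions is (1.1).

The ingredients of (3.3) can be expressed as integrals of curvatures along the rays. With $\Theta_{\mu\nu}=\nabla_\mu q_\nu=\Theta_{\nu\mu}$, equations (2.8) imply

$$\begin{gathered}q\cdot\partial\ln a\doteq-\tfrac12\Theta^\mu{}_\mu,\qquad q\cdot\nabla\,\Theta_{\mu\nu}=-\Theta_{\mu\rho}\Theta^\rho{}_\nu-R_{\mu\rho\nu\lambda}q^\rho q^\lambda,\\ \mathcal L_q\hat B_\mu=q^\nu\,U^{-1}[D_\nu,D_\mu]\,U,\end{gathered}\tag{3.5}$$

where $\mathcal L_q$ is the Lie derivative. So $G_0$ describes the focusing of the rays, and $G_1$ the relative rotation of frames carried along neighbouring rays. In flat space both vanish, and the last equation turns $G_A$ into the action of Braaten and Pisarski [1].

We now prove Weyl invariance. Under $g_{\mu\nu}\to e^{2\sigma}g_{\mu\nu}$, equations (2.8) show that $S$ and $\hat A_\mu$ are unchanged and that $a\to e^{-\sigma}a$. Hence $\sqrt{-g}\,a^2g^{\mu\nu}$ is invariant, and so is $G_A$. The functional $G_0$ is invariant because it is the action of a conformal scalar field $a$.

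For $G_1$ it is enough to take $\sigma$ infinitesimal. We write $\partial_\alpha=e_\alpha^\mu\partial_\mu$ in this argument. The frame components of $q$ are constant along the rays, so $q_\alpha\doteq Q_\alpha$. It follows that

$$\hat\omega_\mu{}^{\alpha\beta}Q_\alpha=-\Theta_\mu{}^\beta,\qquad[q\cdot\partial,\partial_\beta]\doteq-\Theta_\beta{}^\alpha\partial_\alpha .\tag{3.6}$$

The rescaled frame must be rotated by some Lorentz generator $\lambda$ in order to remain parallel. Thus

$$\delta\hat\omega_{\mu\alpha\beta}=e_{\alpha\mu}\partial_\beta\sigma-e_{\beta\mu}\partial_\alpha\sigma+\partial_\mu\lambda_{\alpha\beta}+[\hat\omega_\mu,\lambda]_{\alpha\beta}.\tag{3.7}$$

The condition $q\cdot\delta\hat\omega\doteq0$ is solved by

$$\lambda_{\alpha\beta}=Q_\alpha v_\beta-Q_\beta v_\alpha,\qquad q\cdot\partial\,v_\beta\doteq-\partial_\beta\sigma .\tag{3.8}$$

The commutator in (3.7) does not change $\hat\omega^2$, and the first of (3.6) gives

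$$\hat\omega^{\mu\alpha\beta}\delta\hat\omega_{\mu\alpha\beta}=2\hat\omega_\alpha{}^{\alpha\beta}\partial_\beta\sigma-2\Theta^{\alpha\beta}\partial_\alpha v_\beta .$$

The term $\frac13R$ contributes $-2\Box\sigma=-2\partial^\beta\partial_\beta\sigma-2\hat\omega_\alpha{}^{\alpha\beta}\partial_\beta\sigma$. Adding these, and using (3.8) and the second of (3.6), we find

$$\delta G_1=-2\int d^4x\sqrt{-g}\,a^2\big[\partial^\beta\partial_\beta\sigma+\Theta^{\alpha\beta}\partial_\alpha v_\beta\big]=2\int d^4x\sqrt{-g}\,a^2\,q\cdot\partial\,(\partial^\beta v_\beta)=0.\tag{3.9}$$

The last step uses (2.8) and (2.4). The cancellation requires the ratio $\frac12:\frac13$ in (3.3), so it also checks (3.2) to all orders in the metric. We conclude that the $T^2$ part of the energy tensor is traceless.

## 4 The 2- and 3-graviton functions

Each term of $W_2$ contains a curvature or is explicitly quadratic in the fields. Its $n$-point function therefore needs (2.8) only to order $n-1$. By Weyl invariance we may take $g_{\mu\nu}=(e^h)_{\mu\nu}$ with $h$ traceless, so that $\sqrt{-g}=1$. In this section indices are contracted with $\eta_{\mu\nu}$, and a numerical suffix on a field shows its order.

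Put $\chi=\ln a$, $U=e^u$ and $L=(Q\cdot\partial)^{-1}$. The eikonal and amplitude equations give

$$\begin{aligned}S_1&=\tfrac12L(QhQ),& S_2&=L\big[Qh\,\partial S_1-\tfrac12(\partial S_1)^2-\tfrac14Qh^2Q\big],\\ q_1^\mu&=(\partial S_1-hQ)^\mu,& q_2^\mu&=\big(\partial S_2-h\,\partial S_1+\tfrac12h^2Q\big)^\mu,\\ \chi_1&=-\tfrac12L\,\partial\cdot q_1,&\chi_2&=-L\big[\tfrac12\partial\cdot q_2+q_1\cdot\partial\chi_1\big].\end{aligned}\tag{4.1}$$

For either connection, the condition $q\cdot\hat B\doteq0$ gives

$$\begin{aligned}\hat B_{1\mu}&=B_{1\mu}+\partial_\mu u_1,&u_1&=-L\,Q\cdot B_1,\\ \hat B_{2\mu}&=C_\mu-\partial_\mu L\big(Q\cdot C+q_1\cdot\hat B_1\big),\quad&C_\mu&=B_{2\mu}+\big[B_{1\mu}+\tfrac12\partial_\mu u_1,\,u_1\big].\end{aligned}\tag{4.2}$$

In the spin case, $B_1$ and $B_2$ are the usual local terms in the connection of the vierbein $e^{h/2}$, beginning with $\omega_{1\mu\alpha\beta}=\frac12(\partial_\beta h_{\alpha\mu}-\partial_\alpha h_{\beta\mu})$.

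Consider first two gravitons. Since $W_2$ has no linear term and $k^2\neq0$, its invariances allow us to take $k^\mu h_{\mu\nu}=0$ as well. Then $R_1=0$ and $\int R_2=-\frac14\int(\partial_\lambda h_{\mu\nu})^2$. Also

$$\chi_1=-\frac{k^2\,QhQ}{4(Q\cdot k)^2},\qquad\hat\omega_{1\mu\alpha\beta}=\frac i2(k_\beta t_{\alpha\mu}-k_\alpha t_{\beta\mu}),\qquad t_{\alpha\mu}=h_{\alpha\mu}-\frac{(hQ)_\alpha k_\mu}{Q\cdot k}.$$

The quadratic terms of (3.3) are therefore

$$G_0^{(2)}=\frac{(k^2)^3(QhQ)^2}{16(Q\cdot k)^4}-\frac{k^2}{24}h_{\mu\nu}h^{\mu\nu},\qquad G_1^{(2)}=\frac{(k^2)^2(hQ)^2}{4(Q\cdot k)^2}+\frac{k^2}6h_{\mu\nu}h^{\mu\nu}.\tag{4.3}$$

Each product contains one factor $h(k)$ and one factor $h(-k)$, and a sum over $k$ is understood.

For a scalar with $E=0$ there is a simple direct check. The two graphs in (2.6), symmetrized in $k$, give

$$F=\tfrac12p^2\,Qh^2Q+\frac{k^2(QhQ)^2}{4(Q\cdot k)^2}\Big[p^2+z^2+\frac{z^4}{p^2-z^2}\Big],\qquad z=-\frac{k^2}{2Q\cdot k}.\tag{4.4}$$

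The last two terms are $k^2\chi_1^2\,[1+z^2/(p^2-z^2)]$. This is what (2.12) predicts, because $K1=z\chi_1$ to first order.

Now take three external lines. For a covector $X_\mu=X_{1\mu}+X_{2\mu}+\cdots$, with any internal indices summed, write

$$\{X\}=2X_1\cdot X_2+(2\chi_1\eta^{\mu\nu}-h^{\mu\nu})X_{1\mu}X_{1\nu}.\tag{4.5}$$

This is the cubic part of $a^2g^{\mu\nu}X_\mu X_\nu$. The cubic part of $a^2R$ is

$$\mathcal R=R_3+2\chi_1R_2+2(\chi_2+\chi_1^2)R_1 .\tag{4.6}$$

Hence

$$G_0^{(3)}=\int d^4x\,\big(\{\partial\chi\}+\tfrac16\mathcal R\big),\qquad G_1^{(3)}=\int d^4x\,\big(\tfrac12\{\hat\omega\}+\tfrac13\mathcal R\big),\qquad G_A^{(3)}=\int d^4x\,\{\hat A\}.\tag{4.7}$$

Inserted into (1.1), the first two expressions give the $T^2$ part of the 3-graviton function of QCD, for arbitrary polarizations and for all momenta satisfying (2.2). In momentum space, each $L$ is just $1/(iQ\cdot k_I)$. The third expression gives the hard thermal loops with three gluons, and with two gluons and a graviton. Bose symmetry is automatic, since (4.7) is part of an action.

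## 5 The static and homogeneous cases

The static limit of (4.3) provides an independent test of the spin dependence. Let $\mathbf k$ lie along the third axis, and put $c=Q^3$. As $k^0\to0$ through complex values, the averages of $c^{-2}$ and $c^{-4}$ take the values $-1$ and $-\frac13$.

There are three kinds of transverse traceless mode. We list them below with unit amplitude, after averaging over the azimuth. The last two columns are in units of $\mathbf k^2$.

| mode | $h_{\mu\nu}h^{\mu\nu}$ | $(QhQ)^2$ | $(hQ)^2$ | $\langle G_0\rangle$ | $\langle G_1\rangle$ |
|---|---|---|---|---|---|
| $h_{12}=1$ | $2$ | $\frac12(1-c^2)^2$ | $1-c^2$ | $0$ | $-\frac16$ |
| $h_{01}=1$ | $-2$ | $2(1-c^2)$ | $\frac12(1+c^2)$ | $\frac16$ | $-\frac13$ |
| $\frac12h_{00}=h_{11}=h_{22}=1$ | $6$ | $(3-c^2)^2$ | $-3-c^2$ | $0$ | $\frac32$ |

In equilibrium, the two-derivative action has the local form $\int d^4x\sqrt{-g}\,(f_1R+f_2\mathcal A^2+f_3\Omega^2)$, where $\mathcal A$ and $\Omega$ are the acceleration and vorticity of the medium [12]. For the three modes, in the same units, the integral of $R$ is $(-\frac12,\frac12,-\frac32)$, that of $\mathcal A^2$ is $(0,0,1)$, and that of $\Omega^2$ is $(0,1,0)$. So (3.4) gives, for each state,

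$$f_1=-c_2\frac{j^2T^2}{72},\qquad f_2=6f_1,\qquad f_3=-c_2\frac{(1-3j^2)T^2}{144}.\tag{5.1}$$

Summing over states, $(f_1,f_3)/T^2$ is $(0,-\frac1{144})$ for a conformal scalar, $(-\frac1{144},-\frac1{288})$ for a Dirac fermion, and $(-\frac1{36},\frac1{36})$ for a gauge boson. These are the values found by Kovtun and Shukla [12] from Kubo formulae.

We turn to fields which depend only on time. Here the $T^4$ term is known in closed form [19], and we can now find the $T^2$ term to all orders as well. By coordinate, Weyl and gauge transformations we may take

$$ds^2=-dt^2+\gamma_{ij}(t)\,dx^idx^j,\qquad\det\gamma=1,\qquad A_0=0 .\tag{5.2}$$

Define

$$w=(\gamma^{ij}Q_iQ_j)^{1/2},\qquad n^i=\gamma^{ij}Q_j/w,\qquad\kappa_{ij}=\tfrac12\dot\gamma_{ij}.$$

Equations (2.8) are solved by $q^\mu=w\,(1,n^i)$ and $a^2=1/w$. We also have $\dot w/w=-\kappa_{ij}n^in^j$ and $R=\kappa_{ij}\kappa^{ij}$.

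Since $U$ depends only on $t$, we have $\hat B_i=U^{-1}B_iU$, and the gauge condition gives $\hat B_0\doteq-n^i\hat B_i$. Thus $U$ cancels from the trace:

$${\rm tr}\,\hat B_\mu\hat B^\mu=(\gamma^{ij}-n^in^j)\,{\rm tr}\,B_iB_j .\tag{5.3}$$

The spatial components of the spin connection are boosts, with $\omega_{i\alpha\beta}\,\omega_j{}^{\alpha\beta}=-2\kappa_{il}\kappa_j{}^l$. Equations (3.3) become

$$\begin{aligned}G_0&=\int\frac{d^4x}w\Big[\tfrac16\kappa_{ij}\kappa^{ij}-\tfrac14(\kappa_{ij}n^in^j)^2\Big],\\ G_1&=\int\frac{d^4x}w\Big[\kappa_{il}\kappa_j{}^l\,n^in^j-\tfrac23\kappa_{ij}\kappa^{ij}\Big],\\ G_A&=\int\frac{d^4x}w\,(\gamma^{ij}-n^in^j)A_i^cA_j^c .\end{aligned}\tag{5.4}$$

With (1.1), this is the complete $T^2$ action in the long-wavelength limit. It is local in time, and holds to all orders in the anisotropy.

The first line can be checked without expanding in the metric. A mode of a conformal scalar obeys $\ddot\phi+(p^2w^2+\frac16R)\phi=0$, and its adiabatic frequency is

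$$pw+\frac1{2pw}\Big(\frac R6-\frac{\ddot w}{2w}+\frac{3\dot w^2}{4w^2}\Big)+O(p^{-3}).\tag{5.5}$$

After one integration by parts, the integral of the second term is $G_0/2p$. Weighting it with $-N(p)\,d^3p/(2\pi)^3$ gives $-T^2\langle G_0\rangle/24$, in agreement with (3.4).
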